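\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{question}[thm]{Question}

\newcommand{\ee}{\mathcal{E}}
\newcommand{\mer}{\textsf{MER}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Cb}{Cb}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\tp}{tp}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\supp}{supp}

\title{Model Equivalences and Superstability}
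\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Benedikt and Hrushovski proved that an elementary equivalence relation on the models of a theory is given by a continuous logic reduct whenever it has a $\Pi_2$ definition. We show that for $\aleph_0$-categorical superstable theories no restriction on the definition is needed: every such relation is given by a first order reduct. This answers their question about totally categorical theories. We also settle their question about stable theories, by exhibiting one with a $\Sigma_2$ equivalence relation that is given by no reduct.
\end{abstract}

\maketitle

\section{Introduction}

We study equivalence relations on the models of a theory $T$ that are themselves first order. Following Benedikt and Hrushovski \cite{BH}, a \emph{model equivalence relation}, or \mer, is an equivalence relation on models of $T$ with a common universe whose pairs form an elementary class, in the language with two copies of each symbol. It is \emph{definable} if one sentence suffices. The basic examples say that the two models have the same reduct. Such a \mer{} is \emph{ydlept} if the reduct is given by first order formulas, and \emph{yclept} if formulas of continuous logic are allowed.

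The classification theorem \cite[Theorem 11.4]{BH} says that the following are equivalent for a definable \mer{} in a countable language: it is yclept; it has a $\Pi_2$ definition; it has a $\Pi_1$ definition; its permutation groups are closed; it is smooth. These conditions can fail on unstable theories. They are shown in \cite{BH} to hold automatically in some cases, by means of quantifier elimination for pairs (Corollaries 10.6 and 11.10 there). Question 16.1 of \cite{BH} asks whether every definable \mer{} on a totally categorical theory is ydlept, or at least yclept. It is listed as open even for a single non-disintegrated strictly minimal set, and for the set of pairs from an infinite set. The authors also ask whether any stable theory has a definable \mer{} that is not yclept.

We answer both questions. Our theories have a countable language and finitely many sorts, all of which are shared by the two models.

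\begin{thm}\label{main}
Let $T$ be complete, $\aleph_0$-categorical and superstable. Then every \mer{} for $T$, definable or not, is ydlept. In particular this holds if $T$ is totally categorical.
\end{thm}

Thus the \mer s for such a theory correspond exactly to the closed groups between $\Aut(M)$ and $\Sym(M)$, where $M$ is the countable model. For definable \mer s the hypothesis is only needed locally.

\begin{cor}\label{local}
Let $T$ be complete, and suppose that its reduct to each finite sublanguage is $\aleph_0$-categorical and superstable. Then every definable \mer{} for $T$ is ydlept, and so satisfies all the conditions of \cite[Theorem 11.4]{BH}.
\end{cor}

\begin{proof}
By compactness the defining sentence already defines an equivalence relation on the models of some finite-language reduct of $T$. Apply Theorem \ref{main} to that reduct.
\end{proof}

Stability alone is not enough, and the failure occurs as early as \cite[Theorem 11.4]{BH} allows.

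\begin{thm}\label{counter}
There is a complete stable theory in a finite language with a \mer{} that is defined by a $\Sigma_2$ sentence and is not yclept. On countable models this \mer{} is not Borel reducible to any orbit equivalence relation of a Polish group.
\end{thm}

A gap remains between the two theorems: we do not know whether every \mer{} on every superstable theory is yclept.

We take from \cite{BH} the maximal reduct of a \mer, and the plan of reaching it through existentially closed pairs. A $\Pi_2$ definition passes to existentially closed substructures, which is how such pairs are found there. For an arbitrary definition we must build one using only transitivity and compactness. Our generic amalgams are the interpolative structures of Kruckman, Tran and Walsberg \cite{KTW}. We combine them with a non-generic gluing of two pairs, and with a device for shortening chains of definable sets.

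{\bf Organization.} Section \ref{sec:prelim} gives preliminaries, and Section \ref{sec:chains} shows how to shorten chains. Section \ref{sec:arrays} sets up an induction on the depth of indiscernible arrays, whose step is carried out in Sections \ref{sec:settle} and \ref{sec:glue}. Section \ref{sec:finish} completes the proof of Theorem \ref{main}. Section \ref{sec:examples} proves Theorem \ref{counter} and can be read independently. We close with questions in Section \ref{sec:questions}.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section \ref{sec:finish}, $T$ is as in Theorem \ref{main} and $\ee$ is a \mer{} for $T$. We may assume that the language $L$ is relational and that $T$ eliminates quantifiers, and we write as if there were one sort. All structures are countable; we apply the L\"owenheim--Skolem theorem without comment. \emph{Definable sets may have parameters.} Tuples of variables may be countably infinite, a definable set depending on finitely many of them.

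\subsection{Stability}
By \cite{La,CHL}, $T$ is $\omega$-stable, of finite Morley rank, and one-based: $\Cb(a/B)\subseteq\acl^{eq}(a)$ for all $a,B$. See \cite{Pi} for this and for the standard facts below. By $\aleph_0$-categoricity, any property of finite tuples that depends only on their type is expressed by a formula.

We use the same letter for a type over a model and for its nonforking extensions. For $M\prec M'$ and $p\in S(M')$, we write $[p]_M$ for the nonforking extension of $p|M$; so $p$ is \emph{based on $M$} if $p=[p]_M$. The type of an independent pair of realizations of $p$ and $p'$ is $p\otimes p'$, and the type of a Morley sequence of $p$ is $p^\omega$. We use two facts about averages.

\begin{enumerate}
\item[(S1)] An $M$-indiscernible sequence in $M'\succ M$ has an average $g\in S(M')$, and the sequence realizes $g^\omega|M$. For each $\phi(z,u)$ there is $k$ such that $\phi(z,a)\in g$ iff $\phi(z,a)$ holds for a majority of the first $2k+1$ terms.
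\item[(S2)] If $p_j\in S(M')$, $j<\omega$, are conjugates of $p$ over $M$ whose canonical bases are independent over $M$, then $p_j$ converges to $[p]_M$.
\end{enumerate}
For (S2), note that the parameters of the $\phi$-definitions of the $p_j$ form a Morley sequence over $M$, and take its average.

Let $\rho(p)$ be the $U$-rank of $\Cb(p)$. Then $\rho(p^\omega)=\rho(p)$. If $\rho(p)$ is finite, then $\Cb(p)$ is algebraic over a finite tuple.

\begin{lem}\label{rank}
For each finite tuple of variables, $\rho$ is bounded on types in these variables. If $p\in S(M')$ has finite $\rho(p)$ and $M\prec M'$, then $\rho(p|M)\le\rho(p)$, with equality only if $p$ is based on $M$.
\end{lem}

\begin{proof}
The first claim is immediate from one-basedness and finite rank. Let $c=\Cb(p)$ and $c'=\Cb(c/M)\subseteq\acl^{eq}(c)$. A realization of $p$ is independent from $M$ over $c$, and hence over $c'$. So $\rho(p|M)\le U(c')=U(c)-U(c/c')$. Equality with $U(c)$ forces $c\subseteq\acl^{eq}(c')\subseteq M^{eq}$.
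\end{proof}

\subsection{The maximal reduct}
A \emph{pair} $(M,N)$ consists of two models of $T$ with the same universe, viewed as one structure. It is an \emph{$\ee$-pair} if $M\mathrel\ee N$. For a model $M$ let
\[G=\{g\in\Sym(M): M\mathrel\ee gM\}.\]
This is a group containing $\Aut(M)$, so its orbits on finite tuples are $\emptyset$-definable. Let $R$ be the reduct of $T$ with these orbits as its relations. It is the maximal reduct of \cite[Proposition 5.1]{BH}, and it is again $\aleph_0$-categorical and $\omega$-stable. By construction, the two sides of an $\ee$-pair have the same $R$-reduct, and $G$ is dense in $\Aut(M|R)$. Our goal is to prove $G=\Aut(M|R)$, which says that $\ee$ is the relation of having the same $R$-reduct.

Density and compactness give the following.
\begin{enumerate}
\item[(D)] If two complete types over $\emptyset$ have the same $R$-reduct, then some tuple in some $\ee$-pair $(M,N)$ realizes the first in $M$ and the second in $N$.
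\end{enumerate}
Since $R$ is stable, the $R$-reduct of $p\otimes p'$ is the product of the $R$-reducts.

\subsection{Types in pairs}
In a pair $(M,N)$, say that $p\in S_z(M)$ \emph{meets} $q\in S_z(N)$ if $X\cap Y\neq\emptyset$ for all $X\in p$ and $Y\in q$. Equivalently, one tuple realizes both types in an elementary extension of the pair. A type meets a set of types if it meets one of its members.

Every type meets some type, and in an $\ee$-pair types that meet have the same $R$-reduct. Meeting is a closed relation, so the types that meet a given closed set form a closed set.

\begin{lem}\label{meet}
Let $(M,N)\prec(M',N')$ be pairs.
\begin{enumerate}
\item If $p$ meets $q$ and $p'$ meets $q'$, then $p\otimes p'$ meets $q\otimes q'$. Hence $p^\omega$ meets $q^\omega$.
\item Meeting is preserved by restriction to $(M,N)$ and by nonforking extension to $(M',N')$. Hence if $p$ meets $q$ in $(M',N')$, then $[p]_M$ meets $[q]_N$.
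\item If a sequence is indiscernible both in $M$ and in $N$, its two averages meet.
\end{enumerate}
\end{lem}

\begin{proof}
For (1), take $X\in p\otimes p'$ and $Y\in q\otimes q'$. The sets $\{a:X_a\in p'\}\in p$ and $\{a:Y_a\in q'\}\in q$ have a common point $a$, and $X_a\cap Y_a\ne\emptyset$. Item (2) follows from elementarity and definability of types. For (3), a set in either average contains almost all terms.
\end{proof}

\subsection{Interpolation}
Let $\cX,\cY$ be families of subsets of finite powers of a structure $C$, closed under complement. We say that $C$ \emph{interpolates} between $\cX$ and $\cY$ if, whenever $X\in\cX$, $Y\in\cY$ and $X\subseteq Y$, some $C$-definable set lies between $X$ and $Y$. This is symmetric in $\cX$ and $\cY$. A structure will stand here for its family of definable sets.

We use the following consequence of Robinson's joint consistency theorem \cite[Theorem 2.7]{KTW}. A structure for $L_1\cup L_2$ has an extension, elementary for each $L_i$, in which the $(L_1\cap L_2)$-reduct interpolates between the $L_1$-reduct and the $L_2$-reduct. Over a base like ours one need not enlarge the universe.

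\begin{lem}\label{baire}
Let $C$ be $\aleph_0$-categorical and $\omega$-stable, and let $\cX,\cY$ be countable. Then $C$ interpolates between $\cX$ and $h\cY$ for comeager many $h\in\Aut(C)$.
\end{lem}

\begin{proof}
Let $\overline X$ be the closed set of types over $C$ that are finitely satisfiable in $X$. If no definable set contains $X$ and avoids $hY$, then $\overline X\cap h\overline Y\ne\emptyset$. There are countably many types, so it suffices to fix $X,Y$, $p\in\overline X$ and $q\in\overline Y$, and to show that the set of $h$ with $hq=p$ and $X\cap hY=\emptyset$ is nowhere dense.

The type $q$ is the unique nonforking extension of its restriction to a finite set $a$. So $\{h:hq=p\}$ is clopen. Take $h$ in this set and a finite $b\supseteq a$. The types $q|b$ and $p|hb$ are isolated, so they are realized by some $y\in Y$ and $x\in X$. Some automorphism agrees with $h$ on $b$ and sends $y$ to $x$. Thus the open condition $X\cap hY\neq\emptyset$ is dense in our clopen set.
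\end{proof}

In particular, given $\ee$-pairs $(M,N)$ and $(N,P)$, we can move $P$ by an automorphism of $N$, fixing any given finite set, so that $N$ interpolates between $M$ and $P$. Then $(M,P)$ is an $\ee$-pair, and:
\begin{enumerate}
\item[(I)] If $p$ meets $q$ in $(M,N)$ and $q$ meets $t$ in $(N,P)$, then $p$ meets $t$ in $(M,P)$.
\end{enumerate}
Indeed, an $N$-definable set separating a member of $p$ from a member of $t$ could be neither in $q$ nor out of it.

\section{Shortening chains of definable sets}\label{sec:chains}

\begin{defn}
A \emph{test} consists of variables $z$, a finite (possibly empty) tuple of variables $w$, and two properties of definable sets in the variables $z$, called \emph{large at $c$} and \emph{small at $c$}, where $c$ is a value of $w$. We require:
\begin{enumerate}
\item For each $\phi(z,u)$, largeness and smallness of $\phi(z,a)$ at $c$ are expressed by $L$-formulas in $(a,c)$.
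\item Let $(M,N)$ be an $\ee$-pair and $X\subseteq Y$, with $X$ definable in $M$ and $Y$ in $N$. If $X$ is large at $c$, so is $Y$. If $Y$ is small at $c$, so is $X$.
\end{enumerate}
An \emph{$\ell$-chain} in $(M,N)$ is a sequence $X_0\subseteq\dots\subseteq X_\ell$, with $X_i$ definable in $M$ for even $i$ and in $N$ for odd $i$, such that for some $c$ the set $X_0$ is large at $c$ and $X_\ell$ is small at $c$.
\end{defn}

\begin{prop}\label{short}
Fix countably many tests and some $\ell\ge1$. If some $\ee$-pair has no $\ell$-chain for any of these tests, then some $\ee$-pair has no $1$-chain for any of them.
\end{prop}

\begin{proof}
An initial segment of a chain is a chain. So it suffices to start from an $\ee$-pair $\Pi$ with no $2\ell$-chain and to find one with no $\ell$-chain.

Fix a test. Let $D_1(z,e),\dots,D_\ell(z,e)$ be sets depending on a parameter $e$, which includes a value $c$ of $w$. For $0<i<\ell$, say that a model $P$ of $T$ \emph{fills gap $i$} at $e$ if some $P$-definable set lies between $D_i$ and $D_{i+1}$. It fills gap $0$ if $D_1$ has a $P$-definable subset that is large at $c$. It fills gap $\ell$ if $D_\ell$ has a $P$-definable superset that is small at $c$.

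On a fixed universe we build models $M_k$ of $T$ and successive expansions $\cC_k$, in countable languages, starting with $\cC_0=M_0$. By Lemma \ref{baire}, choose $M_{k+1}$ with $(M_{k+1},M_k)\cong\Pi$ such that $M_k$ interpolates between $\cC_k$ and $M_{k+1}$. To form $\cC_{k+1}$, add to $\cC_k$ the structure $M_{k+1}$ and the following predicates. For each test and each tuple $D=(D_1,\dots,D_\ell)$ of $\cC_k$-formulas, add
\[F^D_i=\{e: M_{k+1}\text{ fills gap $i$ at }e\}\qquad(0\le i\le\ell).\]
These predicates have two properties.

(a) \emph{If $j>k$ and $M_j$ fills gap $i$ at $e$, then $e\in F_i^D$.} Indeed, suppose that $M_{j+1}$ fills the gap with $X$. Interpolate an $M_j$-definable set between $X$ and an adjacent $D_{i}$ or $D_{i+1}$. By (2) in the definition of a test, it fills the same gap. Descend to $M_{k+1}$.

(b) \emph{$\bigcap_i F_i^D=\emptyset$.} Otherwise there are $M_{k+1}$-definable sets with
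\[X_0\subseteq D_1\subseteq X_1\subseteq\dots\subseteq D_\ell\subseteq X_\ell,\]
where $X_0$ is large and $X_\ell$ is small. Interpolating an $M_k$-definable set between each $D_i$ and $X_i$ gives a $2\ell$-chain in $(M_{k+1},M_k)\cong\Pi$.

Let $\cC=\bigcup_k\cC_k$, and let $U$ be the theory of a nonprincipal ultraproduct of the structures $(\cC,M_j)$, where $M_j$ is named by a new copy of $L$. Then $U$ contains (b). It contains each instance of (a) for the new copy, one for each formula that might fill a gap. It also says that the new copy is $\ee$-equivalent to $M_0$.

Take $(\cC^*,M,N)$ such that $(\cC^*,M)$ and $(\cC^*,N)$ are models of $U$ and $\cC^*$ interpolates between them. Then $M\mathrel\ee N$, as both are equivalent to the interpretation of $M_0$. Suppose $X_0\subseteq\dots\subseteq X_\ell$ is an $\ell$-chain in $(M,N)$. Choose $\cC^*$-definable sets $D_i$ between $X_{i-1}$ and $X_i$, with a common parameter $e$ that includes $c$. Every gap is filled by $M$ or by $N$. So $e\in\bigcap_iF_i^D$ by (a), contradicting (b).
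\end{proof}

\section{Indiscernible arrays}\label{sec:arrays}

A \emph{class} in the variables $z$ is a closed $\Aut(M)$-invariant set $\cK(M)\subseteq S_z(M)$, transported to all models by isomorphisms. A definable set is \emph{$\cK$-positive} if it belongs to some type in $\cK$. A type lies in $\cK$ iff all its formulas are $\cK$-positive.

Whether $\phi(z,a)$ is $\cK$-positive depends only on $\tp(a)$, so this is expressed by a formula. It follows that classes are preserved by restriction. They are also preserved by nonforking extension: if $\phi(z,a')$ lies in the nonforking extension of $p$, then $\phi(z,a)\in p$ for some $a$ of the same type as $a'$.

Fix a finite tuple of variables $x$. Let $z_0=(x,x')$, and let $z_{n+1}$ be an $\omega$-sequence of copies of $z_n$. For a class $\cK$, put $\cK^+=\cl\{g^\omega:g\in\cK\}$. We define classes $\cA_n,\cB_n$ in the variables $z_n$ by
\begin{align*}
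\cA_0&=\cl\{p\otimes p': p,p'\text{ have the same $R$-reduct}\}, & \cA_{n+1}&=\cA_n^+,\\
\cB_0&=\cl\{p\otimes p\},\qquad \cB_1=\cB_0^+, & \cB_{n+1}&=\cB_n^+\cup\cI_{n+1}\quad(n\geq1).
\end{align*}
Here $p,p'$ range over $S_x(M)$, and $\cI_{n+1}=\cl\{(g^\omega)^\omega:g\in S_{z_{n-1}}(M)\}$. A realization of a type in $\cI_{n+1}$ is a sequence of rows whose entries, taken all together, form an indiscernible set.

Informally, $\cA_n$ describes $n$-fold nested families of pairs of types that $R$ does not distinguish. In $\cB_n$, either the two types coincide or one level of the nesting is redundant.

\begin{lem}\label{persist}
In an $\ee$-pair $(M,N)$, each type in $\cA_n(M)$ meets $\cA_n(N)$, and each type in $\cB_n(M)$ meets $\cB_n(N)$. Moreover, each type in $\cA_n(M)$ has the same $R$-reduct as some type in $\cB_n(M)$.
\end{lem}

\begin{proof}
Each assertion passes to closures, so it suffices to check it on the generating types. The first then follows by induction from Lemma \ref{meet}(1), since meeting preserves $R$-reducts. For the second, replace $p\otimes p'$ by $p\otimes p$ at level $0$, and use that Morley powers commute with taking $R$-reducts.
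\end{proof}

\begin{lem}\label{avg}
Let a sequence in $M'\succ M$ realize $p\in S(M)$.
\begin{enumerate}
\item If $p\in\cK^+$, then the sequence is $M$-indiscernible and its average lies in $\cK(M')$.
\item If $p\in\cB_n$, $n\ge1$, then the sequence is $M$-indiscernible and its average $g$ satisfies $g^\omega\in\cB_n(M')$.
\end{enumerate}
\end{lem}

\begin{proof}
Indiscernibility is a closed condition. By the majority rule in (S1), the statement that every instance of $\phi$ in the average is $\cK$-positive is a formula in finitely many terms of the sequence. This formula lies in $g^\omega$ for each $g\in\cK$, hence in $p$. This proves (1), and also (2) for $p\in\cB_{n-1}^+$. If $p\in\cI_n$, the entries form an indiscernible set with some average $h$, and so a Morley sequence of $h$ over $\Cb(h)$. The average of the rows is then $g=h^\omega$, and $g^\omega\in\cI_n$.
\end{proof}

Let $d$ be a bound for $\rho$ on types in the variables $z_0$.

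\begin{lem}\label{bound}
Every $p\in\cA_n$ has $\rho(p)\le d$. Moreover $\cA_{d+2}\subseteq\cB_{d+2}$.
\end{lem}

\begin{proof}
Let $p_n\in\cA_n(M_n)$. Taking averages repeatedly, we get $M_n\prec\dots\prec M_0$ and $p_k\in\cA_k(M_k)$ with $p_k=p_{k-1}^\omega|M_k$. By Lemma \ref{rank},
\[\rho(p_n)\le\dots\le\rho(p_0)\le d.\]
If $n=d+2$, then $\rho(p_k)=\rho(p_{k-1})$ for some $1\le k\le n-1$. Then $p_{k-1}$ is based on $M_k$, so $p_k=g^\omega$ for some $g\in S(M_k)$. Hence $p_{k+1}\in\cI_{k+1}\subseteq\cB_{k+1}$, and $p_j\in\cB_j$ for all $j>k$.
\end{proof}

Consider the following statement.
\begin{enumerate}
\item[$H(n)$:] There is an $\ee$-pair $(M,N)$ in which every type in $\cA_n(M)$ meets $\cB_n(N)$.
\end{enumerate}
By Lemma \ref{bound}, any pair $(M,M)$ witnesses $H(d+2)$. The next two sections prove the inductive step.

\begin{prop}\label{step}
For $n\ge1$, $H(n+1)$ implies $H(n)$. Hence $H(1)$ holds.
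\end{prop}

\section{Settling the types over an extension}\label{sec:settle}

Fix $n\ge1$ and assume $H(n+1)$.

\begin{defn}
Let $(M',N')$ be a pair, $M\prec M'$, and $f\in\cA_n(M')$. We say that $f$ is \emph{settled over $M$} if $f$ meets $\cB_n(N')$, or if $f$ and $[f]_M$ meet a common type over $N'$.
\end{defn}

By compactness, the first alternative says that every member of $f$ intersects every $N'$-definable set whose complement is not $\cB_n$-positive. The second says that no $N'$-definable set contains a member of $f$ and avoids a member of $[f]_M$. Suppose $f$ is based on $M_1$, where $M\prec M_1\prec M'$. Since types are definable, each alternative is expressed by a set of sentences with parameters in $M_1$, and hence so is their disjunction. In particular, being settled persists in elementary extensions of the pair.

Call an $\ee$-pair $(M,N)$ \emph{$m$-good} if, for every $M_1\succ M$ and all $g_1,\dots,g_m\in\cA_{n-1}(M_1)$, there is $(M',N')\succ(M,N)$ with $M_1\prec M'$ in which each $g_i^\omega$ is settled over $M$.

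\begin{lem}\label{onegood}
A pair $(M,N)$ witnessing $H(n+1)$ is $1$-good.
\end{lem}

\begin{proof}
Let $g\in\cA_{n-1}(M_1)$ and $f=g^\omega$. Let $b$ enumerate $M_1$, and let $a$ realize $f$. The type $(f|M)^\omega$ lies in $\cA_{n+1}(M)$, so it meets some $q\in\cB_{n+1}(N)$. Realize both by $(a^j)_{j<\omega}$ in some $(M',N')\succ(M,N)$. Enlarging the pair, find $b^j$ such that $(b^j,a^j)_{j<\omega}$ is a Morley sequence of $\tp(b,a/M)$ in $M'$. Identify $M_1$ with $b^0$.

Each row $a^j$ is an indiscernible sequence on both sides. Let $g_j$ be its average in $M'$ and $h_j$ its average in $N'$. Then $g_j$ is the conjugate of $g$ based on $b^j$, so $g_0=g$. By Lemma \ref{meet}, $g_j^\omega$ meets $h_j^\omega$.

If $q\in\cB_n^+$, then $a^0$ realizes a type in $\cB_n(N)$. By Lemma \ref{avg}(2), $h_0^\omega\in\cB_n(N')$, and $f$ meets this type. If $q\in\cI_{n+1}$, then all the $h_j$ are equal. So $h_0^\omega$ meets every $g_j^\omega$. By (S2) these converge to $[f]_M$, so $h_0^\omega$ meets both $f$ and $[f]_M$.
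\end{proof}

\begin{lem}\label{compose}
Suppose $(M,N)$ is $m$-good, $(N,P)$ is $1$-good, and $N$ interpolates between $M$ and $P$. Then $(M,P)$ is $(m+1)$-good.
\end{lem}

\begin{proof}
Let $f_i=g_i^\omega$, where $g_1,\dots,g_{m+1}\in\cA_{n-1}(M_1)$. Take $(M_2,N_2)\succ(M,N)$ with $M_1\prec M_2$ in which $f_1,\dots,f_m$ are settled over $M$. By Lemma \ref{persist}, $g_{m+1}$ meets some $h\in\cA_{n-1}(N_2)$. Then $f_{m+1}$ meets $h^\omega$, and $[f_{m+1}]_M$ meets $[h^\omega]_N$. Take $(N_3,P_3)\succ(N,P)$ with $N_2\prec N_3$ in which $h^\omega$ is settled over $N$.

For $i\le m$, the type over $N_2$ that settles $f_i$ meets some type over $P_3$. We can take the latter in $\cB_n$ if the former is in $\cB_n$. So we have finitely many triples
\[(p_s,q_s,t_s)\in S(M_2)\times S(N_2)\times S(P_3),\]
with $p_s$ meeting $q_s$ and $q_s$ meeting $t_s$, such that for each $i\le m+1$ one of the following holds:
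\begin{itemize}
\item $f_i=p_s$ for some $s$ with $t_s\in\cB_n$;
\item $f_i=p_s$ and $[f_i]_M=p_{s'}$ for some $s,s'$ with $t_s=t_{s'}$.
\end{itemize}
It remains to find $(M_4,P_4)\succ(M,P)$, with $M_2\prec M_4$ and $P_3\prec P_4$, in which each $p_s$ meets $t_s$.

By elementary amalgamation there is $(M^*,N^*)\succ(M_2,N_2)$ with $N_3\prec N^*$. Let $b$ enumerate $N_3$, and consider the types
\[p=\tp(b/M^*)\otimes\bigotimes_s p_s^\omega,\quad
q=\tp(b/N^*)\otimes\bigotimes_s q_s^\omega,\quad
t=\tp(b/P_3)\otimes\bigotimes_s t_s^\omega.\]
By Lemma \ref{meet}, $p$ meets $q$, and $q|N_3$ meets $t$. So $p|M$ meets $q|N$, which meets $t|P$. By (I), $p|M$ meets $t|P$. Realize both in some $(M_4,P_4)\succ(M,P)$.

The realization of $b$ gives elementary embeddings of $M_2$ in $M_4$ over $M$, and of $P_3$ in $P_4$ over $P$. The $s$-th sequence is a Morley sequence of $p_s$ in $M_4$ and of $t_s$ in $P_4$. By Lemma \ref{meet}(3), $p_s$ meets $t_s$.
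\end{proof}

For a pair $\Pi=(M,N)$ and $M_1\succ M$, say that $\Pi'=(M',N')$ \emph{covers $M_1$ over $\Pi$} if $\Pi\prec\Pi'$, $M_1\prec M'$, and every type in $\cA_n(M_1)$ is settled over $M$ in $\Pi'$. Such a $\Pi'$ also covers every model between $M$ and $M_1$.

\begin{lem}\label{theta}
There is a complete theory $\Theta$ of $\ee$-pairs with the following properties.
\begin{enumerate}
\item For some $(M,N)\models\Theta$ and $M_0\prec M$, every type in $\cA_n(M_0)$ meets $\cB_n(N)$.
\item For every $\Pi=(M,N)\models\Theta$ and $M_1\succ M$, some pair covers $M_1$ over $\Pi$.
\end{enumerate}
\end{lem}

\begin{proof}
Fix a model $M_0$. Given $f_1,\dots,f_k\in\cA_n(M_0)$, Lemma \ref{persist} provides $q_i\in\cB_n(M_0)$ with the same $R$-reducts. Consider an enumeration of $M_0$ followed by independent Morley sequences of the $f_i$, and the same enumeration followed by independent Morley sequences of the $q_i$. These two tuples have the same $R$-type over $\emptyset$. By (D) and Lemma \ref{meet}(3), there is an $\ee$-pair containing $M_0$ in which each $f_i$ meets $q_i$. By compactness, some $\ee$-pair $(M^0,N^0)$ with $M_0\prec M^0$ has the property in (1).

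Choose $N^{m+1}$ inductively so that $(N^m,N^{m+1})$ witnesses $H(n+1)$ and $N^m$ interpolates between $M^0$ and $N^{m+1}$. By Lemmas \ref{onegood} and \ref{compose}, $(M^0,N^m)$ is $m$-good. By (I) and Lemma \ref{persist}, it retains the property in (1). Let $\Theta$ be the theory of a nonprincipal ultraproduct of these pairs. Then (1) holds, since it is expressed by sentences with parameters in $M_0$.

For (2), we first find $\Pi'\succ\Pi$ containing $M_1$ in which $g^\omega$ is settled over $M$ for all $g\in\cA_{n-1}(M_1)$. We must show that the elementary diagram of $\Pi$ is consistent with that of $M_1$ and with the sentences saying that these types are settled. A finite part of the last two sets involves only $k$ types $g$. Write it as $\chi(b,a)$, with $a$ in $M$ and $b$ in $M_1\smallsetminus M$. Let $\delta$ isolate $\tp^M(a)$.

If $a'$ satisfies $\delta$ in $M^0$, some isomorphism $M\to M^0$ sends $a$ to $a'$. Transport $M_1$ and the $k$ types along it. For $m\ge k$, goodness gives an elementary extension of $(M^0,N^m)$ in which $\chi(u,a')$ has a solution. So $(M^0,N^m)$ satisfies
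\[\forall v\,\bigl(\delta(v)\to\exists u\,\chi(u,v)\bigr).\]
This sentence is therefore in $\Theta$, and $\Pi\models\exists u\,\chi(u,a)$, as required.

To settle all of $\cA_n(M_1)$, choose $M_2\succ M_1$ containing a Morley sequence of each finitary type over $M_1$. Apply what we just proved to $M_2$. Let $f\in\cA_n(M_1)$. By Lemma \ref{avg}, $f=g^\omega|M_1$ for some $g\in\cA_{n-1}$ over an extension of $M_1$. By Lemma \ref{bound}, $\Cb(g)$ is algebraic over a finite tuple. So $g$ has conjugates $g_j$ over $M_1$, $j<\omega$, that are based on $M_2$ and have canonical bases independent over $M_1$.

By (S2) the $g_j^\omega$ converge to $f$, and $[g_j^\omega]_M=[f]_M$ for all $j$. Each $g_j^\omega$ meets $\cB_n$ or meets a type that $[f]_M$ meets. This is a closed condition, so $f$ is settled.
\end{proof}

\section{Gluing two pairs}\label{sec:glue}

We now glue two models of $\Theta$ along their first components, in such a way that each settles the types introduced by the other. This gluing is not generic. Item (3) below is a weak form of interpolation that survives.

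\begin{lem}\label{glue}
There are $\ee$-pairs $(C,A)$ and $(C,B)$, and a chain $C_0\prec C_1\prec\cdots$ with union $C$, such that:
\begin{enumerate}
\item Every type in $\cA_n(C_0)$ meets $\cB_n(B)$.
\item For $i\ge1$, every type in $\cA_n(C_i)$ is settled over $C_{i-1}$ in $(C,A)$ or in $(C,B)$.
\item If $X\subseteq Y\subseteq X'\subseteq Y'$, with $X,X'$ definable in $A$ and $Y,Y'$ definable in $B$, then some $C$-definable set lies between $X$ and $Y'$.
\end{enumerate}
\end{lem}

\begin{proof}
We build pairs $\Pi_i\models\Theta$ with first components $C_i$. Take $\Pi_1$ and $C_0\prec C_1$ from Lemma \ref{theta}(1). Since all countable models are isomorphic, $C_0$ is the first component of some $\Pi_0\models\Theta$. For $i\ge1$, the pair $\Pi_{i+1}$ will cover $C_i$ over $\Pi_{i-1}$. Let $(C,A)$ be the union of the even pairs and $(C,B)$ that of the odd pairs. Then (1) and (2) hold. Note that we are free to replace the last pair built by an elementary extension.

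For (3), we treat each quadruple $X,Y,X',Y'$ of formulas with parameters at some stage, by bookkeeping. We will either provide the interpolant or refute one of the inclusions. Suppose the last pair built is $\Pi_i$, with $i\geq2$ even, and all the parameters lie in $C_{i-1}$. Tentatively choose $\Pi_{i+1}$ covering $C_i$ over $\Pi_{i-1}$. If some formula over $C_i$ defines a superset of $X$ in $\Pi_i$ and a subset of $Y'$ in $\Pi_{i+1}$, keep $\Pi_{i+1}$, and we are done.

Otherwise, by compactness, some $t\in S(C_i)$ is realized by a point $a\in X$ in an extension $\Pi_i^*\succ\Pi_i$, and by a point $a'\notin Y'$ in an extension $\Pi^*_{i+1}\succ\Pi_{i+1}$. Let $C_i^*$ and $C_{i+1}^*$ be the first components. There are three cases.

\emph{Case 1: some pair covering $C_i^*$ over $\Pi_{i-1}$ has $a\notin Y$.} Replace $\Pi_i$ by $\Pi_i^*$, and take that pair as the new $\Pi_{i+1}$. Then $X\not\subseteq Y$.

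\emph{Case 2: some pair covering $C_{i+1}^*$ over $\Pi_i$ has $a'\in X'$.} Replace $\Pi_{i+1}$ by $\Pi^*_{i+1}$, and take that pair as $\Pi_{i+2}$. Then $X'\not\subseteq Y'$.

\emph{Case 3: neither holds.} As $a$ and $a'$ both realize $t$, we can amalgamate $C_i^*$ and $C_{i+1}^*$ over $C_i$ into a model $C^*$ in which $a=a'$. Choose a new $\Pi_{i+1}$ covering $C^*$ over $\Pi_{i-1}$, and then $\Pi_{i+2}$ covering the new $C_{i+1}$ over $\Pi_i$. The first of these covers $C_i^*$, so $a\in Y$. The second covers $C_{i+1}^*$, so $a\notin X'$. Hence $Y\not\subseteq X'$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{step}]
Call a set large if it is $\cA_n$-positive, and small if it is not $\cB_n$-positive. By Lemma \ref{persist} this is a test, with $w$ empty. We claim that the $\ee$-pair $(A,B)$ has no $(6d+4)$-chain.

Suppose $X_0\subseteq\dots\subseteq X_{6d+4}$ is one. All its members are small. By Lemma \ref{glue}(3), there are $C$-definable sets $Z_s$ between $X_{6s}$ and $X_{6s+3}$, for $0\le s\le d$. The set $Z_0$ is large, so it belongs to some $f\in\cA_n(C)$.

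Since $\rho(f)\le d$, the type $f$ is based on some $C_i$. By Lemma \ref{rank}, the sequence $[f]_{C_0},[f]_{C_1},\dots$ changes at most $d$ times. Descend along it, using (1) and (2) of Lemma \ref{glue}. We obtain types $f=f_0,f_1,\dots,f_s$, with $s\le d$, such that consecutive ones meet a common type over $A$ or over $B$, and $f_s$ meets $\cB_n(A)$ or $\cB_n(B)$.

We have $Z_j\in f_j$ for all $j\le s$, by induction. Indeed, if $Z_j\in f_j$, then any type over $B$ that meets $f_j$ contains $X_{6j+3}$, and any type over $A$ that meets $f_j$ contains $X_{6j+4}$. For $j<s$ both sets lie inside $Z_{j+1}$, so $Z_{j+1}\in f_{j+1}$. For $j=s$ we find that $X_{6s+3}$ or $X_{6s+4}$ is $\cB_n$-positive, a contradiction.

By Proposition \ref{short}, some $\ee$-pair $(M,N)$ has no $1$-chain. If $p\in\cA_n(M)$ did not meet $\cB_n(N)$, compactness would give $X\in p$ contained in an $N$-definable set that is not $\cB_n$-positive. That is a $1$-chain. So $(M,N)$ witnesses $H(n)$.
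\end{proof}

\section{Independent pairs and the proof of Theorem \ref{main}}\label{sec:finish}

Call a pair $(M,N)$ \emph{independent} if its two sides have the same $R$-reduct, and any $p\in S_x(M)$ and $q\in S_x(N)$ with the same $R$-reduct meet, for every finite $x$.

\begin{lem}\label{indep}
Independent pairs form an elementary class, which contains an $\ee$-pair.
\end{lem}

\begin{proof}
Fix $x$. Each $R$-type $s(x)$ over a model is the unique nonforking extension of its restriction to some finite tuple $c_0$. For $c$ of the same $R$-type as $c_0$, let $s_c$ be the corresponding conjugate of $s$. Call $X$ large at $c$ if it belongs to a type extending $s_c$, and small at $c$ if its complement does. For other $c$, no set is large or small.

Since meeting preserves $R$-reducts, this is a test. There are countably many such tests. The condition on $x$ in the definition of independence says exactly that none of them has a $1$-chain. This is a set of first order sentences.

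Let $(M,N)$ witness $H(1)$ for $x$, and let $p,p'\in S_x(M)$ have the same $R$-reduct. Then $(p\otimes p')^\omega$ meets $\cB_1(N)$, so $p\otimes p'$ meets some $q\in\cB_0(N)$. The restrictions of $q$ to $x$ and to $x'$ coincide. So $p$ and $p'$ meet a common type, and no $N$-definable set separates a member of $p$ from a member of $p'$. Thus $(M,N)$ has no $2$-chain for our tests.

By Proposition \ref{short}, some $\ee$-pair satisfies the condition for $x$. The condition for a tuple implies the condition for its subtuples, so compactness finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
An independent pair is existentially closed among pairs whose two sides have the same $R$-reduct. Indeed, a tuple in an extension has two types over the given pair with the same $R$-reduct, and these meet. By Robinson's test, the theory of independent pairs is model complete.

Fix an independent $\ee$-pair $(M,N)$. Let $k\in\Aut(M|R)$, and let $a$ be a finite tuple. Since $G$ is dense, there is $g\in G$ such that $a$ has the same type in $gM$ as in $kM$. By Lemma \ref{baire}, we can move $gM$ by an automorphism of $N$ fixing $a$, to obtain $P$ such that $N$ interpolates between $M$ and $P$. Then $(M,P)$ is an $\ee$-pair.

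It is also independent. Let $p\in S_x(M)$ and $t\in S_x(P)$ have the same $R$-reduct, and choose $q\in S_x(N)$ meeting $t$. Then $p$ meets $q$, so $p$ meets $t$ by (I).

Thus each finite part of the diagram of $(M,kM)$ is realized in an independent $\ee$-pair. By compactness, $(M,kM)$ embeds in an independent $\ee$-pair. If $(M,kM)$ is itself independent, the embedding is elementary, and so $k\in G$.

Finally, apply Lemma \ref{baire} to $M|R$. For comeager many $k\in\Aut(M|R)$, the reduct $M|R$ interpolates between $M$ and $kM$, which makes $(M,kM)$ independent. So $G$ is a comeager subgroup of the Polish group $\Aut(M|R)$, and hence is the whole group.
\end{proof}

\section{Examples on stable theories}\label{sec:examples}

Our examples declare two models equivalent when they differ on a negligible set, as in the construction from a partial order in \cite[Proposition 14.1]{BH}. The point is to define negligibility without an order.

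Given a structure $B$, let $B^\sharp$ have a second sort $B\times\{0,1\}$, with the projection $\pi$ to $B$ and the predicate $P=B\times\{1\}$. It is interpretable in $B$, so it is stable if $B$ is. For $S\subseteq B$, let $g_S$ exchange the two points in each fiber over $S$. Two models of $\mathrm{Th}(B^\sharp)$ with the same universe, the same base structure and the same $\pi$ differ by $g_S$ for a unique $S$, which is definable in the pair.

Suppose we have a first order notion of \emph{negligible} subset for models of $\mathrm{Th}(B)$, which includes $\emptyset$ and is closed under symmetric difference. We obtain a \mer{} by requiring that the base and $\pi$ agree and that $S$ be negligible. An yclept \mer{} has a closed permutation group in every model. So our \mer{} is not yclept if some increasing union of negligible subsets of $B$ is not negligible.

\begin{proof}[Proof of Theorem \ref{counter}]
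Let $(B,*)$ be the absolutely free algebra with one binary operation on generators $e_0,e_1,\dots$. Its theory is stable \cite{Be,CJKS}. In any model of this theory, call $S$ negligible if:
\begin{enumerate}
\item for all $a,b,c$ we have $a*b\in S\iff b*a\in S$, and $(a*b)*c\in S\iff a*(b*c)\in S$;
\item there is $a$ such that $a*s\notin S$ for all $s$.
\end{enumerate}
Condition (1) is preserved by symmetric differences. Suppose (1) holds and $a$ witnesses (2). Then for any $b$, both $a*b$ and $b*a$ witness (2), since
\begin{gather*}
(a*b)*s\in S\iff a*(b*s)\in S,\\
(b*a)*s\in S\iff s*(b*a)\in S\iff(s*b)*a\in S\iff a*(s*b)\in S.
\end{gather*}
So if $a$ is a witness for $S$ and $a'$ for $S'$, then $a*a'$ is a witness for both, and hence for $S\triangle S'$. We obtain a \mer{} $\ee$ defined by a $\Sigma_2$ sentence.

For $a\in B$, let $\supp(a)$ be the set of indices of the generators occurring in $a$. For a family $\mathcal F$ of nonempty finite subsets of $\omega$, let $S(\mathcal F)=\{a:\supp(a)\in\mathcal F\}$. This set satisfies (1). It satisfies (2) exactly when some nonempty finite set is contained in no member of $\mathcal F$. In particular the sets $\{a:\supp(a)\subseteq\{0,\dots,k\}\}$ are negligible, while their union $B$ is not. So $\ee$ is not yclept.

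For the last assertion, put $F_{n,j}=\{0,\dots,n+j+1\}\smallsetminus\{n\}$. For $\xi\in(2^\omega)^\omega$, let $S_\xi=S(\{F_{n,j}:\xi_n(j)=1\})$. Then $S_\xi\triangle S_\eta$ is negligible iff $\xi_n=\eta_n$ for all but finitely many $n$. So $\xi\mapsto g_{S_\xi}B^\sharp$ is a Borel reduction of $E_1$ to $\ee$. By Kechris and Louveau \cite{KL}, $E_1$ is not Borel reducible to any orbit equivalence relation of a Polish group.
\end{proof}

By \cite[Proposition 9.5]{BH}, this \mer{} is also not $n$-ydlept for any $n$, that is, it is not given by preserving iterated definable families.

\begin{example}
Corollary \ref{local} does not extend to \mer s that need infinitely many sentences. Let $B$ carry equivalence relations $E_q$, $q\in\mathbb Q$, such that each $E_q$-class is a union of infinitely many $E_r$-classes when $q<r$; compare \cite[\S15.9]{BH}. Call $S$ negligible if, for all $q<r$, each $E_q$-class contains an $E_r$-class disjoint from $S$. Passing through an intermediate rational shows that negligible sets are closed under unions, and they are clearly closed under subsets. Finite sets are negligible and $B$ is not. So $\mathrm{Th}(B^\sharp)$ has a \mer{} that is not yclept, although by Corollary \ref{local} all its definable \mer s are ydlept.
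\end{example}

\section{Further questions}\label{sec:questions}

Neither theory in Section \ref{sec:examples} is superstable. The statement we would most like to have is the following, and we have not been able to prove it.

\begin{question}
Is every \mer{} on a superstable theory yclept?
\end{question}

Our proof needs the bound on ranks of canonical bases in Lemma \ref{bound}, which already fails for algebraically closed fields. It also uses $\aleph_0$-categoricity to make the classes $\cA_n$ and $\cB_n$ definable and to pass to the limit in Lemma \ref{theta}.

\begin{question}
Does every $\aleph_0$-categorical stable theory that is not superstable interpret a theory with a \mer{} that is not yclept?
\end{question}

A positive answer would make Theorem \ref{main} a characterization of superstability among $\aleph_0$-categorical stable theories.

\end{document}
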